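\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{result}{Result}
\numberwithin{equation}{section}
\newcounter{rmk}
\newenvironment{remark}{\refstepcounter{rmk}\par\medskip\noindent\textbf{Remark~\thermk.} }{\hfill$\diamondsuit$\par\medskip}
\newcommand{\F}{\mathcal F}
\newcommand{\pto}{\overset{p}{\to}}
\newcommand{\wto}{\overset{w}{\to}}

\begin{document}

\title{Adaptive inference in regressions with non-stationary volatility and leverage: when do asymptotically exact tests exist?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Heteroskedasticity-robust, wild bootstrap and adaptive tests on regression coefficients can all have the wrong asymptotic size when volatility is non-stationary and responds to past shocks (leverage). We determine when this can be repaired. First, we construct an adaptive estimator of any set of coefficients that are identified from short stretches of the sample. It converges at rate $\sqrt T$ and has a standard normal studentised limit under arbitrary feedback from the shocks to the volatility and the regressors. The volatility need not be smooth, convergent or consistently estimable. Under classical conditions the estimator is asymptotically equivalent to least squares. Second, we show that no repair exists for persistent regressors. With an unknown intercept, every test that is asymptotically exact under leverage has local power equal to its size in predictive, co-integrating and trend regressions, and against shifts in the mean. For Gaussian regressions whose regressors have stationary and persistent components, we obtain the power envelope of exact tests, and hence a necessary and sufficient condition for non-trivial local power.

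\bigskip
\noindent\textbf{J.E.L.\ Classifications}: C12, C14, C22.
\end{abstract}

\section{Introduction}

Persistent changes in volatility are common in economic and financial data, and their effect on inference depends on what drives them. If they are unrelated to the regression scores, the robust tests of White (1980) remain valid in standard regressions; see Hansen (1995). If instead volatility responds to past shocks, which is known as \emph{leverage}, even the $t$-ratio for a mean is affected. Its limit is $\int_0^1\sigma\,dB/(\int_0^1\sigma^2du)^{1/2}$, which is not pivotal when the volatility $\sigma$ depends on the Brownian motion $B$.

Two families of methods have been developed for non-stationary volatility. The first uses the wild bootstrap. Boswijk, Cavaliere, Rahbek and Taylor (2016) apply it to co-integration parameters under deterministic volatility shifts. Boswijk, Cavaliere, Georgiev and Rahbek (2021) [BCGR] extend the theory to stochastic volatility, under conditions which exclude leverage. The second family is adaptive: a volatility path is estimated non-parametrically from least squares residuals and then used to reweight the sample. This device appears in Hansen (1995), Xu and Phillips (2008) and Boswijk and Zu (2022). Boswijk, Cavaliere, De Angelis and Taylor (2022) [BCDT], our starting point, use it to construct information criteria for the co-integration rank and lag length. The distribution theory for adaptive tests again excludes leverage. It has remained open whether, with leverage of unknown form, there are tests on regression coefficients that are \emph{asymptotically exact} (the null rejection probability tends to the nominal level) and have power at the least squares rate.

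Partial answers are available. For predictive regressions, Choi, Jacewitz and Park (2016) and Ibragimov, Kim and Skrobotov (2024) combine a sign instrument with a time change or a volatility estimate. Their methods are built around a single slope and a volatility process with a well-behaved limit. The same difficulty arises in adaptive experiments, where the stability condition of Lai and Wei (1982) fails. One remedy there is to divide the scores by a known or consistently estimated conditional standard deviation; see Luedtke and van der Laan (2016), Hadad \emph{et al.}\ (2021), the survey of Bibaut and Kallus (2024), and Leiner \emph{et al.}\ (2026). Deshpande \emph{et al.}\ (2018) and Ying, Khamaru and Zhang (2023) allow general feedback to the regressors, but take the error variance to be constant.

This paper answers the question in both directions. On the positive side, we modify the adaptive device so that it works without consistency. Our volatility estimate is \emph{calibrated}: by construction, the standardised scores have average variance equal to the identity along every sample path. This gives exact inference at rate $\sqrt T$, with nuisance coefficients and arbitrary feedback (Theorem~\ref{T1}), at no asymptotic cost in the classical case (Theorem~\ref{T2}). On the negative side, we prove that a test which is exact under leverage, with an unknown intercept, cannot detect any slowly varying local mean (Theorem~\ref{T3}). Hence no bootstrap, and no other method, can extend the exactness of the usual rate-optimal tests for predictability, co-integrating coefficients or structural change to leverage of unknown form and keep their local power. The two results meet in a sharp power envelope (Theorem~\ref{T4}).

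Several ingredients are borrowed. Our instruments are related to the online decorrelation of Deshpande \emph{et al.}\ (2018), and we analyse them by the gradient descent argument of Zinkevich (2003). The volatility recursion resembles the serial whitening of Cardoso and Laheld (1996). Obtaining calibration from a telescoping sum is the idea behind adaptive conformal inference (Gibbs and Cand\`es, 2021). The negative result uses the conditional rejection probabilities of M\"uller and Sch\"afer (2001), whose dependence on nuisance parameters was studied by Posch \emph{et al.}\ (2004).

Section~\ref{S2} sets out the model and Section~\ref{S3} the method. Section~\ref{S4} states the large sample results, Section~\ref{S5} applies them, and Section~\ref{S6} concludes. Proofs are in Appendix~\ref{app}.

\section{The Heteroskedastic Regression Model}\label{S2}

Consider
\begin{equation}
y_t=x_t'\theta+\varepsilon_t,\qquad t=1,\ldots,T, \label{model}
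\end{equation}
with $x_t\in\mathbb R^d$. The parameter of interest is $\psi:=R\theta$, where $R$ is a fixed $k\times d$ matrix of rank $k$. The variables, the filtration $\{\F_t\}$ and $\theta$ may depend on $T$. We write $|\cdot|$ for the Euclidean (Frobenius) norm. Inequalities between symmetric matrices refer to the positive semi-definite order.

\begin{assumption}\label{A1}
The regressor $x_t$ is $\F_{t-1}$-measurable, $\varepsilon_t$ is $\F_t$-measurable, $E(\varepsilon_t|\F_{t-1})=0$, and
$T^{-1}\sum_{t=1}^T|x_t|^4\{1+E(\varepsilon_t^4|\F_{t-1})\}=O_p(1)$.
\end{assumption}

Let $\sigma_t^2:=E(\varepsilon_t^2|\F_{t-1})$. Choose an integer $n=n_T$ such that
\begin{equation}
n\to\infty,\qquad n^5/T\to0. \label{rate}
\end{equation}
Divide the sample into $n$ consecutive \emph{blocks} $\mathcal B_j$, and each block into $n$ consecutive \emph{windows} $\mathcal W_{ji}$ of length $\ell$. We take $T=n^2\ell$, discarding fewer than $n^2$ observations if necessary. Define
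\[
Q_{ji}:=\frac1\ell\sum_{t\in\mathcal W_{ji}}x_tx_t',\qquad
V_{ji}:=\frac1\ell\sum_{t\in\mathcal W_{ji}}\sigma_t^2x_tx_t' .
\]

\begin{assumption}\label{A2}
There are random variables $1\le K_T=O_p(1)$ such that, with probability tending to one, the following hold for all $j,i$:
\begin{description}
\item (a) $Q_{ji}\le K_TI_d$ and $K_T^{-1}Q_{ji}\le V_{ji}\le K_TQ_{ji}$;
\item (b) $R'R\le K_T(Q_{ji}+n^{-1/2}I_d)$;
\item (c) $T^{-1}\sum_{t=1}^Tx_tx_t'\ge K_T^{-1}I_d$.
\end{description}
\end{assumption}

\begin{remark}
The condition on $V_{ji}$ holds whenever
\begin{equation}
\max_{t\le T}(\sigma_t+\sigma_t^{-1})=O_p(1). \label{bounded}
\end{equation}
This covers every volatility process with a c\`adl\`ag weak limit whose paths are bounded away from zero, as in BCGR, with or without leverage. No limit is needed, however. Between bounds that may be random and unknown, $\sigma_t$ can be any function of the past.
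\end{remark}

\begin{remark}
Condition (b) says that $\psi$ is identified within each window. The other coefficients need not be. Trends and integrated variables, scaled to be of order one, are therefore allowed as nuisance regressors. Theorem~\ref{T4} shows that a condition of this type is necessary.
\end{remark}

\section{Calibrated Adaptive Estimation}\label{S3}

The method has two recursions, both with step size $\eta:=n^{-1/2}$. The first removes the nuisance coefficients, and the second estimates the volatility matrix of the resulting scores. Let $\hat\theta$ be the full-sample ordinary least squares [OLS] estimator and $\hat\varepsilon_t:=y_t-x_t'\hat\theta$.

\subsection{The Instruments}

In each block, define $k\times d$ matrices by
\begin{equation}
P_{j1}:=0,\qquad P_{j,i+1}:=P_{ji}+\eta(R-P_{ji}Q_{ji}),\quad i=1,\ldots,n, \label{P}
\end{equation}
and set $w_t:=P_{ji}x_t$ for $t\in\mathcal W_{ji}$. The instrument $w_t$ is $\F_{t-1}$-measurable. The recursion drives the block average of $w_tx_t'$ towards $R$.

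\subsection{Volatility Estimation}

The average conditional variance of $w_t\varepsilon_t$ in block $j$, and its estimate, are
\[
\Omega_j:=\frac1n\sum_{i=1}^nP_{ji}V_{ji}P_{ji}',\qquad
\hat\Omega_j:=\frac1{n\ell}\sum_{t\in\mathcal B_j}w_tw_t'\hat\varepsilon_t^2 .
\]
Given symmetric inputs $M_1,\ldots,M_n$, consider the filter
\begin{equation}
S_{j+1}:=S_j+\eta\,(S_j^{-1}M_jS_j^{-1}-I_k). \label{S}
\end{equation}
Our volatility estimate $\hat S_j$ is the output for $S_1=I_k$ and $M_j=\hat\Omega_j$. An iterate that is not positive definite is reset to $I_k$; this occurs with probability tending to zero.

The estimate differs from the kernel estimate in BCDT in two respects. It is one-sided, and it corrects its own errors: if the standardised scores have been too variable in some direction, $\hat S_j$ grows in that direction until the excess has been offset.

\subsection{The Estimator and Tests}

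Fix a continuous function $a>0$ on $[0,1]$ with $\int_0^1a^2du=1$, and put $a_j:=a(j/n)$. The default is $a\equiv1$. The \emph{calibrated least squares} [CLS] estimator is
\begin{equation}
\hat\psi:=R\hat\theta+\hat J^{-1}\frac1T\sum_{j=1}^na_j\hat S_j^{-1}\sum_{t\in\mathcal B_j}w_t\hat\varepsilon_t,
\qquad \hat J:=\frac1n\sum_{j=1}^na_j\hat S_j^{-1}. \label{cls}
\end{equation}
To test $\psi=\psi_0$, compare $T|\hat J(\hat\psi-\psi_0)|^2$ with the $\chi^2_k$ distribution. For $k=1$, the one-sided test at level $\alpha$ rejects when $\sqrt T\hat J(\hat\psi-\psi_0)>q_\alpha$, where $q_\alpha:=\Phi^{-1}(1-\alpha)$ and $\Phi$ is the standard normal distribution function.

\section{Asymptotic Analysis}\label{S4}

We first establish the validity of CLS, and then bound what any exact test can achieve.

\subsection{Validity under Arbitrary Feedback}

We use the martingale central limit theorem in the following form (Hall and Heyde, 1980, Corollary 3.1, with the Cram\'er--Wold device).

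\begin{result}\label{R1}
If a martingale difference array $\{\zeta_t\}$ satisfies $\sum_tE(\zeta_t\zeta_t'|\F_{t-1})\pto I_k$ and $\sum_tE(|\zeta_t|^4|\F_{t-1})\pto0$, then $\sum_t\zeta_t\wto N(0,I_k)$.
\end{result}

The first condition, a non-random limit for the conditional variance, is the one that fails for the OLS scores. The next two lemmas restore it. Both are deterministic.

\begin{lemma}\label{L1}
Suppose the inequalities in Assumption \ref{A2}(a),(b) hold with a constant $K$. There is a constant $C$, depending only on $K$ and $R$, such that for $n\ge C$ and all $j,i$:
\begin{description}
\item (i) $|P_{ji}|^2\le Cn^{1/2}$;
\item (ii) $|n^{-1}\sum_{i=1}^nP_{ji}Q_{ji}-R|\le Cn^{-1/4}$;
\item (iii) $C^{-1}I_k\le\Omega_j\le CI_k$.
\end{description}
\end{lemma}

\begin{lemma}\label{L2}
Fix $c\ge1$ and let $\eta\le c^{-5}/2$. In \eqref{S}, suppose that $c^{-1}I_k\le S_1\le cI_k$ and $c^{-2}I_k\le M_j\le c^2I_k$ for all $j$. Then:
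\begin{description}
\item (i) $c^{-1}I_k\le S_j\le cI_k$ for all $j$;
\item (ii) $n^{-1}\sum_ja_j^2S_j^{-1}M_jS_j^{-1}\to I_k$ as $n\to\infty$, uniformly in the inputs;
\item (iii) if $(\tilde S_j,\tilde M_j)$ is a second such sequence, then
\[
|S_{j+1}-\tilde S_{j+1}|\le(1-2c^{-5}\eta)|S_j-\tilde S_j|+c^2\eta|M_j-\tilde M_j|;
\]
\item (iv) if $n^{-1}\sum_j|M_j-M(j/n)|\to0$ for a continuous function $M$, then\\ $n^{-1}\sum_j|S_j-M(j/n)^{1/2}|\to0$.
\end{description}
\end{lemma}

Part (ii) is the calibration property, and it requires no regularity of the inputs. Part (iv) says that the filter is also consistent when there is a continuous path to estimate. We can now state our first main result.

\begin{theorem}\label{T1}
Under Assumptions \ref{A1} and \ref{A2} and condition \eqref{rate}, $\hat J$ and $\hat J^{-1}$ are $O_p(1)$, and
\[
\sqrt T\hat J(\hat\psi-\psi)\wto N(0,I_k).
\]
\end{theorem}

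\begin{remark}
The CLS confidence sets thus have exact asymptotic coverage and diameter $O_p(T^{-1/2})$. The matrix $\hat J$ need not converge, and it may depend on the normal limit. For this reason, a hypothesis on part of $\psi$ must be tested by recomputing \eqref{cls} with the corresponding $R$.
\end{remark}

Nothing is lost in the setting where White's test is normally used.

\begin{theorem}\label{T2}
Let the conditions of Theorem \ref{T1} hold with $a\equiv1$. Suppose that $\max_{j,i}(|Q_{ji}-Q|+|V_{ji}-V|)\pto0$ for constant positive definite $Q$ and $V$. Then $\sqrt T(\hat\psi-R\hat\theta)\pto0$ and $\hat J^{-2}\pto RQ^{-1}VQ^{-1}R'$.
\end{theorem}

\subsection{The Power of Exact Tests}

A bound on power is stronger when exactness is demanded over a smaller class. We therefore now take Gaussian shocks and a very simple form of leverage.

\begin{assumption}\label{A3}
$\varepsilon_t=\sigma_tz_t$ with $z_t=\delta'v_t+\lambda e_t$, where $|\delta|<1$ and $\lambda:=(1-|\delta|^2)^{1/2}$. The vectors $(v_t',e_t)'$, $t\in\mathbb Z$, are i.i.d.\ standard normal and generate $\{\F_t\}$.
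\end{assumption}

The shocks $v_t$ will drive the regressors. Let $B_T(u):=T^{-1/2}\sum_{1\le t\le uT}(v_t',z_t)'$. A \emph{$\tau$-event} is an event that $(B_T(u_1),\ldots,B_T(u_m))$ lies in a fixed rectangle, for fixed points $u_i\in(0,\tau]$; the sure event is included. Fix a continuous function $\sigma(\cdot)>0$ on $[0,1]$, for example $\sigma\equiv1$. The class $\mathcal V$ consists of the volatility processes
\begin{equation}
\sigma_t=\sigma(t/T)\{1+\kappa\,(t/T-\tau)^+\,1_{\mathcal E}\},\qquad \kappa\ge0,\quad \tau\in[0,1],\quad \mathcal E\text{ a $\tau$-event}. \label{V}
\end{equation}
In words, volatility starts to rise at date $\tau T$ if the cumulated past shocks lie in a given range. These processes have continuous limits and satisfy Assumptions 1 and 2 of BCGR.

A \emph{step process} has the form $\mu_t=\mu^{(j)}$ for $\tau_jT<t\le\tau_{j+1}T$. Here $0=\tau_0<\cdots<\tau_m=1$ are fixed, and $\mu^{(j)}$ is a fixed finite linear combination of indicators of $\tau_j$-events involving only $\{v_t\}$. An array $\{f_t\}$ of functions of $\{v_s\}_{s\le T}$ is \emph{persistent} if, for every $\epsilon>0$, some step process satisfies
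\[
\limsup_{T\to\infty}\Pr\Big(\max_{t\le T}|f_t-\mu_t|>\epsilon\Big)<\epsilon .
\]
Continuous functions of $t/T$ and break dummies are persistent. So are $T^{-1/2}X_t$ and $T^{-1/2}X_{t-1}$ when $X_t=(1-c/T)X_{t-1}+v_{1t}$ and $X_0=0$, as is seen by discretising these tight, non-anticipating functionals of $B_T$ in time and space.

Consider first the model
\begin{equation}
y_t=T^{-1/2}\mu_t+\sigma_tz_t. \label{loc}
\end{equation}
A test $\varphi_T\in[0,1]$ is any function of $y_1,\ldots,y_T$ and $\{v_t\}_{t\le T}$, so randomised and bootstrap tests are included. A \emph{null model} has a constant $\mu_t=h\in\mathbb R$ and volatility in $\mathcal V$. The size distortion of a sequence of tests is
\[
\Delta(\varphi):=\sup_{\text{null models}}\ \limsup_{T\to\infty}|E\varphi_T-\alpha| .
\]

\begin{theorem}\label{T3}
Let Assumption \ref{A3} hold and let $\{f_t\}$ be persistent. Write $E_f$ for expectation under \eqref{loc} with $\mu_t=f_t$ and $\sigma_t=\sigma(t/T)$. For every $\epsilon>0$ there is a constant $C$ such that every sequence of tests satisfies
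\[
\limsup_{T\to\infty}|E_f\varphi_T-\alpha|\le\epsilon+C\Delta(\varphi).
\]
In particular, if $\Delta(\varphi)=0$ then $E_f\varphi_T\to\alpha$.
\end{theorem}

\begin{remark}
The alternative in Theorem~\ref{T3} has no leverage, and it is homoskedastic when $\sigma\equiv1$. The power is lost through having to guard against leverage. The intuition is as follows. For an exact test, the conditional rejection probability at any date cannot depend on future volatility. Future volatility may be so high that later data say almost nothing about the intercept. The conditional rejection probability therefore cannot depend on the future intercept either.
\end{remark}

We now return to \eqref{model}, with regressors that have both kinds of component.

\begin{assumption}\label{A4}
$x_t=\xi_t+f_t$, where $\xi_t=\xi(v_{t-1},v_{t-2},\ldots)$ is stationary with mean zero, variance $\Gamma$ and finite fourth moments, and the coordinates of $f_t$ are persistent and $\F_{t-1}$-measurable. Moreover $d\ge2$, the last regressor is an intercept ($\xi_{dt}=0$, $f_{dt}=1$), and Assumption \ref{A2}(c) holds.
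\end{assumption}

The matrix $\Gamma$ may be singular. We test $\theta_1=0$. Fix $\theta^\circ$ with $\theta^\circ_1=0$, and write $\theta=\theta^\circ+T^{-1/2}b$ with $b\in\mathbb R^d$. A sequence of tests is \emph{exact} if $E\varphi_T\to\alpha$ whenever $b_1=0$ and the volatility is in $\mathcal V$. Its \emph{power} $\pi_T(b)$ is evaluated at $\sigma_t=\sigma(t/T)$. Define
\[
\omega^2:=\min\{p'\Gamma p:\ p_1=1\},\qquad
\mathcal I:=\frac{\omega^2}{\lambda^2}\int_0^1\sigma(u)^{-2}du .
\]
Thus $\omega^2$ is the variance of the stationary component of the first regressor, net of the stationary components of the others.

\begin{theorem}\label{T4}
Let Assumptions \ref{A3} and \ref{A4} hold.
\begin{description}
\item (i) Every exact test satisfies $\limsup_T\pi_T(b)\le\Phi(b_1\sqrt{\mathcal I}-q_\alpha)$ when $b_1>0$. If $\omega=0$, then $\pi_T(b)\to\alpha$ for all $b$.
\item (ii) Let $\omega>0$. Apply the one-sided CLS test, with $a\propto1/\sigma(\cdot)$, to the regression of $y_t-\sigma(t/T)\delta'v_t$ on $x_t$. There is a sequence $n_T$, depending only on the law of the regressors, for which the null rejection probability tends to $\alpha$ under every predictable volatility process satisfying \eqref{bounded}, and $\pi_T(b)\to\Phi(b_1\sqrt{\mathcal I}-q_\alpha)$ for all $b$.
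\end{description}
Hence an exact test with non-trivial local power exists if and only if $\omega>0$.
\end{theorem}

\begin{remark}
The persistent components $f_t$ do not enter $\mathcal I$, so exact tests can use none of the information they carry. The envelope is the same whether exactness is required over the small class $\mathcal V$ or over all of \eqref{bounded}. The adjustment of $y_t$ in (ii) vanishes when $\delta=0$. If it is omitted, the test uses only $(y_t,x_t)$, and the same proof gives exactness and limiting power $\Phi(b_1\lambda\sqrt{\mathcal I}-q_\alpha)$. The condition $\omega>0$ is akin to the condition of Sims, Stock and Watson (1990) for normality of OLS, but here it is necessary for \emph{any} method.
\end{remark}

\section{Applications}\label{S5}

\subsection{Means, Autoregressions and Adaptive Experiments}

Suppose that $\max_t\{\sigma_t^{-2}+E(\varepsilon_t^4|\F_{t-1})\}=O_p(1)$. In each of the following models, Theorem~\ref{T1} applies for every $R$ and every $n$ satisfying \eqref{rate}.

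In the location model, which is Example 1 of BCGR, $Q_{ji}=1$ and there is nothing to check.

In a stable autoregression with an intercept and fixed initial values, let $X_t$ be the vector of centred lags. Then $X_{t+1}=AX_t+\iota_1\varepsilon_t$, where $A$ is the companion matrix and $\iota_i$ denotes the $i$th unit vector. Stability gives $\sum_t|X_t|^4=O_p(T)$. Let $G$ and $\bar\sigma^2$ be the averages of $X_tX_t'$ and $\sigma_t^2$ over a window. By \eqref{mart} below, uniformly over windows,
\[
G=AGA'+\bar\sigma^2\iota_1\iota_1'+O_p(\sqrt T/\ell),
\]
and the window mean of $X_t$ is $O_p(\sqrt T/\ell)=o_p(1)$. Thus $G=\bar\sigma^2\sum_{m\ge0}A^m\iota_1\iota_1'(A')^m+o_p(1)$. The sum is positive definite, so Assumption~\ref{A2} holds.

In an adaptive experiment, let $x_t$ indicate the treatment, drawn with history-dependent probabilities that are bounded away from zero. By \eqref{mart}, the treatment frequencies in all windows are within $o_p(1)$ of the average probabilities, so Assumption~\ref{A2} holds again. The probabilities need not be known or convergent, and the outcome variances may react to the history.

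\subsection{Persistent Regressors and Structural Change}

Let $X_t$ be a random walk or near-integrated process as above, and let the intercept $m$ be unknown. After subtracting the null regression function, each of the following alternatives has the form \eqref{loc} with a persistent mean:
\begin{enumerate}
\item[(i)] the predictive regression $y_t=m+\beta X_{t-1}+\varepsilon_t$, with $\beta=b/T$;
\item[(ii)] the co-integrating regression $y_t=m+\beta X_t+\varepsilon_t$, with $\beta=\beta_0+b/T$;
\item[(iii)] the trend regression $y_t=m+\beta t+\varepsilon_t$, with $\beta=b/T^{3/2}$;
\item[(iv)] a shift of size $b/\sqrt T$ in the mean, as in the CUSUM problem of BCGR (Example 2).
\end{enumerate}
By Theorem~\ref{T3}, any test of $b=0$ that is invariant to the intercept and asymptotically exact over $\mathcal V$ has limiting power $\alpha$ for every $b$. The standard tests have non-trivial power at these rates when $\sigma\equiv1$. It follows that no choice of data-dependent critical values can preserve that power and make them exact under leverage.

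Two options remain. One can accept a slower rate, as the instrumental variable test of Kostakis, Magdalinos and Stamatogiannis (2015) does. Or one can accept a conservative test, for instance by using boundaries of the type in Robbins (1970).

\section{Conclusions}\label{S6}

We have determined when exact inference on regression coefficients survives non-stationary volatility with leverage. For coefficients identified from short stretches of data, adaptive weighting with a calibrated volatility estimate gives standard normal inference at the usual rate. For coefficients identified only by persistent variation, in a model with an intercept, exactness and local power are incompatible. All results are asymptotic. The step sizes and the nested blocks were chosen to keep the proofs simple, and we have not studied their finite sample performance.

\section*{References}

\begin{description}
\item Bibaut, A.\ and N.\ Kallus (2024): Demystifying inference after adaptive experiments, arXiv:2405.01281.
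\item Boswijk, H.\ P., G.\ Cavaliere, L.\ De Angelis and A.\ M.\ R.\ Taylor (2022): Adaptive information-based methods for determining the co-integration rank in heteroskedastic VAR models, arXiv:2202.02532.
\item Boswijk, H.\ P., G.\ Cavaliere, I.\ Georgiev and A.\ Rahbek (2021): Bootstrapping non-stationary stochastic volatility, \emph{Journal of Econometrics} 224, 161--180.
\item Boswijk, H.\ P., G.\ Cavaliere, A.\ Rahbek and A.\ M.\ R.\ Taylor (2016): Inference on co-integration parameters in heteroskedastic vector autoregressions, \emph{Journal of Econometrics} 192, 64--85.
\item Boswijk, H.\ P.\ and Y.\ Zu (2022): Adaptive testing for cointegration with nonstationary volatility, \emph{Journal of Business \& Economic Statistics} 40, 744--755.
\item Cardoso, J.-F.\ and B.\ H.\ Laheld (1996): Equivariant adaptive source separation, \emph{IEEE Transactions on Signal Processing} 44, 3017--3030.
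\item Choi, Y., S.\ Jacewitz and J.\ Y.\ Park (2016): A reexamination of stock return predictability, \emph{Journal of Econometrics} 192, 168--189.
\item Deshpande, Y., L.\ Mackey, V.\ Syrgkanis and M.\ Taddy (2018): Accurate inference for adaptive linear models, \emph{International Conference on Machine Learning}.
\item Gibbs, I.\ and E.\ Cand\`es (2021): Adaptive conformal inference under distribution shift, \emph{Advances in Neural Information Processing Systems} 34.
\item Hadad, V., D.\ A.\ Hirshberg, R.\ Zhan, S.\ Wager and S.\ Athey (2021): Confidence intervals for policy evaluation in adaptive experiments, \emph{Proceedings of the National Academy of Sciences} 118.
\item Hall, P.\ and C.\ C.\ Heyde (1980): \emph{Martingale Limit Theory and Its Application}, New York: Academic Press.
\item Hansen, B.\ E.\ (1995): Regression with nonstationary volatility, \emph{Econometrica} 63, 1113--1132.
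\item Ibragimov, R., J.\ Kim and A.\ Skrobotov (2024): New robust inference for predictive regressions, \emph{Econometric Theory} 40.
\item Kostakis, A., T.\ Magdalinos and M.\ P.\ Stamatogiannis (2015): Robust econometric inference for stock return predictability, \emph{Review of Financial Studies} 28, 1506--1553.
\item Lai, T.\ L.\ and C.\ Z.\ Wei (1982): Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems, \emph{Annals of Statistics} 10, 154--166.
\item Leiner, J., A.\ Bibaut, N.\ Kallus, A.\ Ramdas and K.\ Khamaru (2026): Adaptive inference for functionals of M-estimands, arXiv:2609.39274.
\item Luedtke, A.\ R.\ and M.\ J.\ van der Laan (2016): Statistical inference for the mean outcome under a possibly non-unique optimal treatment strategy, \emph{Annals of Statistics} 44, 713--742.
\item M\"uller, H.-H.\ and H.\ Sch\"afer (2001): Adaptive group sequential designs for clinical trials, \emph{Biometrics} 57, 886--891.
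\item Posch, M., N.\ Timmesfeld, F.\ K\"onig and H.-H.\ M\"uller (2004): Conditional rejection probabilities of Student's $t$-test and design adaptations, \emph{Biometrical Journal} 46, 389--403.
\item Robbins, H.\ (1970): Statistical methods related to the law of the iterated logarithm, \emph{Annals of Mathematical Statistics} 41, 1397--1409.
\item Sims, C.\ A., J.\ H.\ Stock and M.\ W.\ Watson (1990): Inference in linear time series models with some unit roots, \emph{Econometrica} 58, 113--144.
\item White, H.\ (1980): A heteroskedasticity-consistent covariance matrix estimator and a direct test for heteroskedasticity, \emph{Econometrica} 48, 817--838.
\item Xu, K.-L.\ and P.\ C.\ B.\ Phillips (2008): Adaptive estimation of autoregressive models with time-varying variances, \emph{Journal of Econometrics} 142, 265--280.
\item Ying, M., K.\ Khamaru and C.-H.\ Zhang (2023): Adaptive linear estimating equations, \emph{Advances in Neural Information Processing Systems} 36.
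\item Zinkevich, M.\ (2003): Online convex programming and generalized infinitesimal gradient ascent, \emph{International Conference on Machine Learning}.
\end{description}

\appendix
\section{Appendix}\label{app}

\noindent\textbf{Notation and preliminary results.} The constant $C$ may change from line to line. Let $\{\zeta_t\}$ be martingale differences with $\sum_tE(|\zeta_t|^2|\F_{t-1})=O_p(r_T)$. For any non-random partition of the sample into intervals $\mathcal J$,
\begin{equation}
\sum_{\mathcal J}\Big|\sum_{t\in\mathcal J}\zeta_t\Big|^2=O_p(r_T),\qquad
\max_{t\le T}\Big|\sum_{s\le t}\zeta_s\Big|^2=O_p(r_T), \label{mart}
\end{equation}
and the same holds with $o_p$ throughout. To see this, set $\zeta_t$ to zero from the first date at which the cumulated conditional variance exceeds a given multiple of $r_T$. This truncation is predictable, so orthogonality and Doob's inequality apply. The same truncation shows that only conditional moments need be finite in Result~\ref{R1}. \hfill$\square$

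\bigskip
\noindent\textbf{Proof of Lemma \ref{L1}.} Drop the index $j$. For a unit vector $u\in\mathbb R^k$, put $p_i:=P_i'u$ and $\rho:=R'u$, so that $p_{i+1}=p_i+\eta(\rho-Q_ip_i)$. By (b), $(p_i'\rho)^2\le K(p_i'Q_ip_i+\eta|p_i|^2)$, and hence
\[
2p_i'\rho\le2K+\tfrac12(p_i'Q_ip_i+\eta|p_i|^2).
\]
By (a), $|\rho-Q_ip_i|^2\le2|R|^2+2Kp_i'Q_ip_i$. If $\eta K\le1/4$, expanding the square gives
\[
|p_{i+1}|^2\le\Big(1+\frac1{2n}\Big)|p_i|^2+C\eta-\eta\,p_i'Q_ip_i .
\]
Iterating from $p_1=0$ yields $|p_i|^2\le Cn\eta=Cn^{1/2}$ for $i\le n+1$, which is (i). Summing the same inequality over $i$ then yields
\begin{equation}
H:=n^{-1}\sum_ip_i'Q_ip_i\le C. \label{H}
\end{equation}
Summing \eqref{P} gives $R-n^{-1}\sum_iP_iQ_i=n^{-1/2}P_{n+1}$, so (ii) follows from (i). By (ii) and the Cauchy--Schwarz inequality,
\[
|\rho|^2-Cn^{-1/4}\le n^{-1}\sum_ip_i'Q_i\rho\le(HK)^{1/2}|\rho| .
\]
Since $R$ has full row rank, $H\ge1/C$ for large $n$. Finally, $H/K\le u'\Omega_ju\le KH$ by (a), which proves (iii). \hfill$\square$

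\bigskip
\noindent\textbf{Proof of Lemma \ref{L2}.} (i) For $m\in\{c^{-2},c^2\}$, the function $g_m(s):=s+\eta(m/s^2-1)$ is non-decreasing on $[c^{-1},c]$ and fixes $\sqrt m$. Since $g_{c^{-2}}(S_j)\le S_{j+1}\le g_{c^2}(S_j)$, the claim follows by induction.

(ii) For any $j_1\le j_2$, the recursion telescopes:
\[
\frac1n\sum_{j=j_1}^{j_2}(S_j^{-1}M_jS_j^{-1}-I_k)=\frac{S_{j_2+1}-S_{j_1}}{n\eta}=O(n^{-1/2}).
\]
The summands are bounded, so the claim follows by approximating $a^2$ uniformly by step functions.

(iii) The update \eqref{S} is a gradient step for $F(S):=\operatorname{tr}(S^{-1}M_j)+\operatorname{tr}S$ on the symmetric matrices. On the convex set $c^{-1}I_k\le S\le cI_k$, the second derivative of $F$ in a symmetric direction $Z$ is
\[
2|S^{-1/2}ZS^{-1}M_j^{1/2}|^2\in\big[2c^{-5}|Z|^2,\ 2c^5|Z|^2\big].
\]
For a fixed input, the update is therefore Lipschitz with constant $1-2c^{-5}\eta$. Changing the input adds at most $c^2\eta|M_j-\tilde M_j|$.

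(iv) The function $M$ inherits the bounds on the $M_j$. Split $[0,1]$ into $m$ equal intervals, and let $u$ be a point of one of them. On that interval apply (iii) with the constant solution $\tilde M_j=M(u)$, $\tilde S_j=M(u)^{1/2}$. Summing over the $j$ with $j/n$ in the interval gives
\[
\sum_j|S_j-M(u)^{1/2}|\le C/\eta+C\sum_j|M_j-M(u)| .
\]
Add over the intervals, divide by $n$, and let $n\to\infty$ and then $m\to\infty$. The same bound proves (iv) with convergence in probability. \hfill$\square$

\bigskip
\noindent\textbf{Proof of Theorem \ref{T1}.} The inequalities in Assumption~\ref{A2} hold with a constant $K$ on an event whose limiting probability is arbitrarily close to one. It suffices to establish the order bounds below on that event. By \eqref{mart} and (c), $\hat\theta-\theta=O_p(T^{-1/2})$.

\emph{Step 1: a predictable filter.} Let $\hat V_{ji}:=\ell^{-1}\sum_{t\in\mathcal W_{ji}}x_tx_t'\hat\varepsilon_t^2$. Assumption~\ref{A1}, \eqref{mart} and the Cauchy--Schwarz inequality give
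\[
\frac1T\sum_{j,i}\Big|\sum_{t\in\mathcal W_{ji}}x_tx_t'(\varepsilon_t^2-\sigma_t^2)\Big|=O_p(nT^{-1/2}).
\]
Since $\sum_t|x_t|^4$ and $\sum_t|x_t|^2\varepsilon_t^2$ are $O_p(T)$, we also have
\[
\frac1T\sum_t|x_t|^2|\hat\varepsilon_t^2-\varepsilon_t^2|
\le\frac{2|\hat\theta-\theta|}T\sum_t|x_t|^3|\varepsilon_t|+\frac{|\hat\theta-\theta|^2}T\sum_t|x_t|^4=O_p(T^{-1/2}).
\]
Thus $n^{-2}\sum_{j,i}|\hat V_{ji}-V_{ji}|=O_p(nT^{-1/2})$. By Lemma~\ref{L1}(i),
\[
\sum_j|\hat\Omega_j-\Omega_j|=O_p(n^{5/2}T^{-1/2})=o_p(1).
\]
From now on let $S_j$ be the output of \eqref{S} with $S_1=I_k$ and $M_j=\Omega_j$. It is $\F_{t-1}$-measurable for $t\in\mathcal B_j$. By Lemma~\ref{L1}(iii), Lemma~\ref{L2} applies to both $S_j$ and $\hat S_j$ with a common $c$, with probability tending to one. Part (i) bounds $\hat J$ and $\hat J^{-1}$, and part (iii) gives
\begin{equation}
\max_j|\hat S_j^{-1}-S_j^{-1}|\le C\eta\sum_j|\hat\Omega_j-\Omega_j|=O_p(n^2T^{-1/2}). \label{close}
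\end{equation}

\emph{Step 2: expansion.} Put $U_j:=\sum_{t\in\mathcal B_j}w_t\varepsilon_t$. From \eqref{cls},
\[
\sqrt T\hat J(\hat\psi-\psi)=\frac1{\sqrt T}\sum_ja_j\hat S_j^{-1}U_j
+\frac1n\sum_ja_j\hat S_j^{-1}\Big(R-\frac1n\sum_iP_{ji}Q_{ji}\Big)\sqrt T(\hat\theta-\theta).
\]
The second term is $O_p(n^{-1/4})$ by Lemma~\ref{L1}(ii). By Lemma~\ref{L1}(iii) and \eqref{mart}, $\sum_j|U_j|^2=O_p(T)$, so $\sum_j|U_j|=O_p(\sqrt{nT})$. By \eqref{close}, replacing $\hat S_j$ by $S_j$ changes the first term by $O_p(n^{5/2}T^{-1/2})$. Hence
\[
\sqrt T\hat J(\hat\psi-\psi)=N_T+o_p(1),\qquad N_T:=\frac1{\sqrt T}\sum_j\sum_{t\in\mathcal B_j}a_jS_j^{-1}w_t\varepsilon_t .
\]

\emph{Step 3: the limit.} The summands of $N_T$ are martingale differences. Their conditional variances add up to $n^{-1}\sum_ja_j^2S_j^{-1}\Omega_jS_j^{-1}$, which tends in probability to $I_k$ by Lemma~\ref{L2}(ii). Their conditional fourth moments add up to at most
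\[
CnT^{-2}\sum_t|x_t|^4E(\varepsilon_t^4|\F_{t-1})=O_p(n/T).
\]
Result~\ref{R1} completes the proof. \hfill$\square$

\bigskip
\noindent\textbf{Proof of Theorem \ref{T2}.} Put $D_{ji}:=P_{ji}-RQ^{-1}$. Then
\[
D_{j,i+1}=D_{ji}(I_d-\eta Q_{ji})+\eta RQ^{-1}(Q-Q_{ji}),
\]
so $|D_{ji}|\le C(1-\eta/C)^{i-1}+o_p(1)$ uniformly in $j,i$. It follows that $\max_jn^{-1}\sum_i|D_{ji}|^2\pto0$, and hence $\max_j|\Omega_j-\Omega|\pto0$, where $\Omega:=RQ^{-1}VQ^{-1}R'$.

By Lemma~\ref{L2}(i),(iv) and \eqref{close}, $n^{-1}\sum_j|S_j^{-1}-\Omega^{-1/2}|^2\pto0$ and $\hat J\pto\Omega^{-1/2}$. The martingale $N_T-\Omega^{-1/2}RQ^{-1}T^{-1/2}\sum_tx_t\varepsilon_t$ therefore has total conditional variance $o_p(1)$, and it is $o_p(1)$ by \eqref{mart}. Both $\sqrt T(\hat\psi-\psi)$ and $\sqrt T(R\hat\theta-\psi)$ thus equal $RQ^{-1}T^{-1/2}\sum_tx_t\varepsilon_t+o_p(1)$. \hfill$\square$

\bigskip
\noindent\textbf{Proof of Theorem \ref{T3}.} Call a sequence $r_T(\varphi)$ \emph{negligible} if, for every $\epsilon>0$, there is a $C$ such that $\limsup_T|r_T(\varphi)|\le\epsilon+C\Delta(\varphi)$ for all sequences of tests. Finite linear combinations of negligible sequences are negligible. So is any sequence that can be approximated arbitrarily well by negligible ones, in $\limsup$ and uniformly over tests. We must show that $E_f\varphi_T-\alpha$ is negligible.

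Write $P_\mu$ and $E_\mu$ for the law and expectation under \eqref{loc} with $\sigma_t=\sigma(t/T)$. We regard $z_t$, $e_t$ and $B_T$ as functions of the data, computed as under $P_0$. The \emph{history at $\tau$} consists of the $v_t$ and $y_t$ with $t\le\tau T$. For a step process $\mu$, and in particular for a constant, the density of this history under $P_\mu$ relative to $P_0$ is
\[
L^\mu_\tau=\exp\sum_{1\le t\le\tau T}\Big\{\frac{\mu_te_t}{\sqrt T\lambda\sigma(t/T)}-\frac{\mu_t^2}{2T\lambda^2\sigma(t/T)^2}\Big\}.
\]
It is bounded in $L^2(P_0)$ because $\mu$ is bounded.

Call a sequence \emph{$\tau$-simple} if it is a fixed finite linear combination of indicators of $\tau$-events. Call a sequence $\zeta_T$ of functions of the history at $\tau$ \emph{$\tau$-regular} if, for every $\epsilon>0$, some $\tau$-simple $\zeta_T'$ satisfies $\limsup_TP_0(|\zeta_T-\zeta_T'|>\epsilon)<\epsilon$. Regular sequences are tight, and continuous functions of finitely many of them are regular. The coordinates of $B_T(u)$ are $\tau$-regular for $u\le\tau$. So is $T^{-1/2}\sum_{t\le uT}e_t/\sigma(t/T)$, by a step approximation of $1/\sigma(\cdot)$. Hence $L^\mu_\tau$ and $1/L^\mu_\tau$ are $\tau$-regular.

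Finally, let $g_\tau(h,\kappa)\in[0,1]$ be the conditional expectation of $\varphi_T$ given the history at $\tau$, when after $\tau T$ the data are generated with $\mu_t=h$ and $\sigma_t=\sigma(t/T)\{1+\kappa(t/T-\tau)\}$. This function of the history does not depend on how the history was generated.

\emph{Step 1: future volatility does not matter.} Compare two null models with the same $h$: one with volatility \eqref{V}, and one with $\kappa=0$. They agree up to $\tau T$, and they also agree afterwards on the complement of $\mathcal E$. Their rejection probabilities differ by at most $2\Delta(\varphi)+o(1)$. Therefore
\begin{equation}
E_0\big[L^h_\tau1_{\mathcal E}\{g_\tau(h,\kappa)-g_\tau(h,0)\}\big]\quad\text{is negligible.} \label{one}
\end{equation}
Here $\mathcal E$ is at first a $\tau$-event in the true shocks. Under $P_h$, their partial sums differ from $B_T$ by a non-random convergent shift, and the boundary of a rectangle has Gaussian measure zero. So \eqref{one} also holds for every $\tau$-event in $B_T$.

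By linearity, $1_{\mathcal E}$ can be replaced by any $\tau$-simple sequence. By uniform integrability of $L^h_\tau$, it can then be replaced by any bounded $\tau$-regular sequence. Now let $\zeta_T\ge0$ be $\tau$-regular and bounded in $L^2(P_0)$, and use the bounded sequence $\min(\zeta_T/L^h_\tau,N)$. We have
\[
E_0\big|\zeta_T-L^h_\tau\min(\zeta_T/L^h_\tau,N)\big|\le C\,P_0(\zeta_T/L^h_\tau>N)^{1/2},
\]
which is small for large $N$ by tightness. Hence
\begin{equation}
E_0\big[\zeta_T\{g_\tau(h,\kappa)-g_\tau(h,0)\}\big]\quad\text{is negligible for all $h$ and $\kappa$.} \label{two}
\end{equation}

\emph{Step 2: the future intercept does not matter.} Given the history and all the $v_t$, the later $y_t$ are independent normal variables with standard deviations $\lambda\sigma_t$. Since $T^{-1}\sum_{t>\tau T}\{1+\kappa(t/T-\tau)\}^{-2}\le\kappa^{-1}+T^{-1}$, Pinsker's inequality gives
\[
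|g_\tau(h,\kappa)-g_\tau(0,\kappa)|\le\frac{|h|\,(\kappa^{-1}+T^{-1})^{1/2}}{2\lambda\min_u\sigma(u)} .
\]
Combine this with \eqref{two} at $h$ and at $0$, and take $\kappa$ large. For every $\zeta_T$ as above,
\begin{equation}
E_0\big[\zeta_T\{g_\tau(h,0)-g_\tau(0,0)\}\big]\quad\text{is negligible.} \label{three}
\end{equation}

\emph{Step 3: step processes.} Let $\mu$ be a step process with break points $\tau_0,\ldots,\tau_m$, and keep $\sigma_t=\sigma(t/T)$. Let $\pi_j$ be the rejection probability when the mean follows $\mu$ up to $\tau_jT$ and is zero afterwards. Let $\pi_j'$ be the rejection probability when it follows $\mu$ up to $\tau_jT$ and equals $\mu^{(j)}$ for the rest of the sample. For both $i=j$ and $i=j+1$, conditioning on the history at $\tau_i$ gives
\[
\pi_j'-\pi_i=\sum_hE_0\big[L^\mu_{\tau_i}1\{\mu^{(j)}=h\}\{g_{\tau_i}(h,0)-g_{\tau_i}(0,0)\}\big],
\]
where the sum runs over the finitely many values of $\mu^{(j)}$. Each term is negligible by \eqref{three}. Hence $\pi_{j+1}-\pi_j$ is negligible for each $j$. Since $\pi_0=E_0\varphi_T$ is a null rejection probability and $\pi_m=E_\mu\varphi_T$, it follows that $E_\mu\varphi_T-\alpha$ is negligible.

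\emph{Step 4: persistent processes.} Choose a step process $\mu$ approximating $f$ as in the definition. Both are functions of the $v_t$, whose law is the same under $P_f$ and $P_\mu$. Pinsker's inequality, applied conditionally on the $v_t$, gives
\[
\limsup_T|E_f\varphi_T-E_\mu\varphi_T|\le\epsilon+\frac{\epsilon}{2\lambda\min_u\sigma(u)}
\]
for all tests. Thus $E_f\varphi_T-\alpha$ is negligible. \hfill$\square$

\bigskip
\noindent\textbf{Proof of Theorem \ref{T4}.} Let $p^\circ$ attain the minimum defining $\omega^2$.

(i) Write $b=b_1p^\circ+b^\circ$, so that $b^\circ_1=0$, and put $\tilde y_t:=y_t-x_t'(\theta^\circ+T^{-1/2}b^\circ)$. The regressors are functions of the $v_t$, so the test is a function of the $\tilde y_t$ and $v_t$. Under the null parameter $b^\circ+h\iota_d$ we have $\tilde y_t=T^{-1/2}h+\varepsilon_t$. An exact test therefore has $\Delta(\varphi)=0$ in model \eqref{loc} for $\tilde y_t$.

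Under the parameter $b$,
\[
\tilde y_t=T^{-1/2}b_1(p^{\circ\prime}f_t+p^{\circ\prime}\xi_t)+\varepsilon_t .
\]
Let $P^*$ be the law obtained by deleting the term $p^{\circ\prime}\xi_t$. By Theorem~\ref{T3}, the rejection probability under $P^*$ tends to $\alpha$. If $\omega=0$, the deleted term is zero almost surely, and so $\pi_T(b)\to\alpha$.

If $\omega>0$, consider the log-likelihood ratio of the alternative to $P^*$. Under $P^*$ and given the $v_t$, it is $N(-b_1^2\mathcal I_T/2,\,b_1^2\mathcal I_T)$, where
\[
\mathcal I_T:=\frac1T\sum_t\frac{(p^{\circ\prime}\xi_t)^2}{\lambda^2\sigma(t/T)^2}\pto\mathcal I
\]
by the ergodic theorem. The Neyman--Pearson lemma now gives the stated bound.

(ii) \emph{Size.} Here $R=\iota_1'$. Let $F_{ji}$ be the window average of $f_tf_t'$. Persistence implies $\max_t|f_t|=O_p(1)$. For fixed $n$, the ergodic theorem and a step approximation of $f$ give $\max_{j,i}|Q_{ji}-\Gamma-F_{ji}|\pto0$. We can therefore let $n\to\infty$ so slowly that \eqref{rate} holds and
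\begin{equation}
\max_{j,i}|Q_{ji}-\Gamma-F_{ji}|=o_p(n^{-1/2}). \label{slow}
\end{equation}
Then, uniformly in $j$, $i$ and $p\in\mathbb R^d$,
\begin{equation}
\omega^2(\iota_1'p)^2\le p'\Gamma p\le p'Q_{ji}p+o_p(n^{-1/2})|p|^2, \label{ident}
\end{equation}
which gives Assumption~\ref{A2}(b).

The adjusted error $\{\sigma_t-\sigma(t/T)\}\delta'v_t+\lambda\sigma_te_t$ is conditionally normal with mean zero. Its conditional standard deviation satisfies \eqref{bounded} whenever $\sigma_t$ does. The remaining parts of Assumptions~\ref{A1} and \ref{A2} follow. By Theorem~\ref{T1}, the test statistic satisfies
\begin{equation}
\sqrt T\hat J\hat\psi-b_1\hat J\wto N(0,1), \label{stat}
\end{equation}
which proves the claim about size.

\emph{Power.} By \eqref{stat}, it remains to show that $\hat J\pto\sqrt{\mathcal I}$ when $\sigma_t=\sigma(t/T)$. Fix a block $j$, put $p_i:=P_{ji}'$, and let $H_j$ be the quantity in \eqref{H}. All remainders below are uniform in $j$. Let $t_j$ be the first date in the block, and define
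\[
p^*:=\omega^{-2}\{p^\circ-(p^{\circ\prime}f_{t_j})\iota_d\},\qquad o_j:=\max_{t\in\mathcal B_j}|f_t-f_{t_j}| .
\]
Because the last regressor is an intercept, $\iota_1'p^*=p^{*\prime}\Gamma p^*=\omega^{-2}$, and $|p^{*\prime}f_t|\le Co_j$ on the block.

The functions $G_i(p):=p'Q_{ji}p-2\iota_1'p$ are convex, and \eqref{P} reads $p_{i+1}=p_i-\frac\eta2\nabla G_i(p_i)$. Hence
\[
\eta\{G_i(p_i)-G_i(p^*)\}\le|p_i-p^*|^2-|p_{i+1}-p^*|^2+\eta^2|\iota_1-Q_{ji}p_i|^2 .
\]
By \eqref{H}, the sum of the right-hand side over $i$ is at most $O_p(1)$. Dividing by $n\eta$ and using \eqref{slow},
\[
\frac1n\sum_iG_i(p_i)\le\frac1n\sum_iG_i(p^*)+o_p(1)\le-\omega^{-2}+Co_j^2+o_p(1).
\]
On the other hand, \eqref{ident}, Lemma~\ref{L1}(i) and the Cauchy--Schwarz inequality give
\[
\frac1n\sum_iG_i(p_i)\ge H_j-2\omega^{-1}H_j^{1/2}-o_p(1).
\]
Together these imply $(H_j^{1/2}-\omega^{-1})^2\le Co_j^2+o_p(1)$. A step process jumps in a bounded number of blocks, so persistence implies $n^{-1}\sum_jo_j\pto0$. It follows that $n^{-1}\sum_j|H_j-\omega^{-2}|\pto0$.

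The adjusted error is now $\lambda\sigma(t/T)e_t$, so $\Omega_j=\{\lambda^2\sigma(j/n)^2+o(1)\}H_j$. Lemma~\ref{L2}(iv) thus applies with $M(u)=\lambda^2\sigma(u)^2/\omega^2$. With \eqref{close} and $a\propto1/\sigma(\cdot)$, we obtain
\[
\hat J\pto\frac\omega\lambda\int_0^1\frac{a(u)}{\sigma(u)}\,du=\frac\omega\lambda\Big(\int_0^1\sigma(u)^{-2}du\Big)^{1/2}=\sqrt{\mathcal I},
\]
as required. \hfill$\square$

\end{document}
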